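\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4}

\newcommand{\etal}{{\em et al.}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Atomtronic beamsplitters at the Tsirelson bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We show that two three-well Bose-Hubbard beamsplitters, run side by side, produce a pair of separated atomic samples whose violation of the Clauser-Horne-Shimony-Holt inequality approaches the quantum maximum of $2\sqrt{2}$. The atoms left in the middle wells are interfered and counted, and the result fixes the phase shifts available at the ends. All measurements conserve the local atom numbers and no run is discarded. For Fock states of $N$ atoms, we prove that the shortfall from $2\sqrt{2}$ is $O(N^{-1/2})$ at any fixed ratio of collisional to tunnelling energy. The maximum is also approached from coherent states, or any condensate with small relative number fluctuations, if collisions are first allowed to act for a time of order $1/(N\chi)$, where $\chi$ is the nonlinearity. The detection efficiency needed for a given violation is then independent of $N$. With ideal detectors the violation survives storage for any time with the collisions left on.

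\end{abstract}

\maketitle

In this letter we take the atomtronic beamsplitter of Chianca and Olsen~\cite{CO} from a source of entanglement to a source of almost maximal Bell nonlocality. Their device is a chain of three wells with all the atoms starting in the middle. Using the Hillery-Zubairy criterion~\cite{HZ}, they found numerically that an initial Fock state entangles the end wells, and put this forward as a step towards Bell tests with separated atomic samples. They saw no Einstein-Podolsky-Rosen (EPR) steering and no signal from a coherent state, and had to switch off the collisions to preserve the signal from a Fock state. Olsen~\cite{Olsen} later found that quadrature criteria do better for coherent states, but again saw no steering. We remove all three limitations by using two such devices and measuring the atoms which stay behind.

The EPR paradox has been observed with two separated condensates~\cite{Colciaghi}, and there are several proposals for violating the Clauser-Horne-Shimony-Holt (CHSH) inequality $S\leq 2$~\cite{CHSH} with many bosons. Since local measurements conserve atom number, each party needs at least two modes~\cite{Heaney}. Mullin and Lalo\"e~\cite{ML}, extending the work of Yurke and Stoler~\cite{YS}, split two non-interacting Fock states and obtained $S\rightarrow 2.32$ for large numbers, provided that every atom is detected. They also reached the Tsirelson bound of $2\sqrt{2}$~\cite{Tsirelson} when one party is given exactly one atom~\cite{LM}. For two large samples, Oudot \etal~\cite{Oudot} found values close to $2\sqrt{2}$ numerically by first twisting the condensate into a Greenberger-Horne-Zeilinger (GHZ) state. This takes a time of order $1/\chi$, and the resulting coherence does not survive the loss of one atom. Most recently, Brod and Galv\~ao~\cite{Brod} approached $2\sqrt{2}$ exponentially in $k$ using $2k$ single photons in $4k$ modes, with neither postselection nor feed-forward. Our scheme does use one classical message from the source. In return it needs only two modes on each side and no number states. For a given accuracy, it also shortens the twisting time of Ref.~\cite{Oudot} by a factor of order $N$ and tolerates a fixed fraction of undetected atoms.

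Several of our ingredients are known. Counting some of the particles in a double Fock state leaves a superposition of two relative phases, which Cable and Dowling~\cite{CD} and Cable \etal~\cite{CLM} used to make NOON-like states. Measurements on squeezed states give similar superpositions~\cite{Dakna,Massar,Alexander}. Jeong \etal~\cite{Jeong} showed that displaced parity measurements on large entangled coherent states approach $2\sqrt{2}$. That parity after a beamsplitter measures the exchange of two copies is the basis of purity measurements in optical lattices~\cite{Alves,Daley}. What we add is a proof that the interacting dynamics gives an almost maximal violation when averaged over every outcome at the source. Parity is sensitive to single atoms, so that neither a mean-field nor a linearised treatment would suffice. We instead use an exact symmetry to remove the parity from the problem, and bound what remains using the counting method of Pickl~\cite{Pickl}.

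The system consists of two identical chains, with annihilation operators $a_{j}$ and $b_{j}$, $j=1,2,3$. Setting $\hbar=1$, the Hamiltonian is $H=H_{a}+H_{b}$, where
\begin{equation}
H_{a}=\chi\sum_{j=1}^{3}a_{j}^{\dag 2}a_{j}^{2}-J\left(a_{1}^{\dag}a_{2}+a_{3}^{\dag}a_{2}+{\rm h.c.}\right)
\label{eq:H}
\end{equation}
is that of Ref.~\cite{CO}, with $J>0$ and $\chi\geq 0$. We call the pair of wells with label $j$ site $j$. Site $1$ will go to Alice and site $3$ to Bob. On each site we define the total number $n_{j}$ and
\begin{equation}
X_{j}=a_{j}^{\dag}b_{j}+b_{j}^{\dag}a_{j},\qquad
Y_{j}=-i(a_{j}^{\dag}b_{j}-b_{j}^{\dag}a_{j}),\qquad
Z_{j}=a_{j}^{\dag}a_{j}-b_{j}^{\dag}b_{j},
\end{equation}
so that its collisional energy is $\chi[(n_{j}^{2}+Z_{j}^{2})/2-n_{j}]$. A balanced tunnelling pulse between the two wells, followed by counting, measures the populations $B_{j}$ and $D_{j}$ of the bright and dark modes, $c_{j}=(a_{j}+b_{j})/\sqrt{2}$ and $d_{j}=(a_{j}-b_{j})/\sqrt{2}$. The parity $\Pi_{j}=(-1)^{D_{j}}$ exchanges $a_{j}$ and $b_{j}$. We write $n$, $Z$, $B$ and $D$ for the sums over the three sites, and treat pulses and phase shifts as instantaneous.

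We consider two inputs, both with the end wells empty. The Fock input has exactly $N$ atoms in each middle well. For the condensate input, a single condensate is divided evenly between the middle wells, so that all its atoms are in mode $c_{2}$. It may have any number distribution, with mean $2N$ and variance $V(n)$. Equal coherent states in the two wells are the case $V(n)=2N$. This input is first held for a time $\tau$ with the tunnelling off, an option raised but not pursued in Ref.~\cite{CO}. At fixed $n$ the hold is the one-axis twist $e^{-i\chi\tau Z^{2}/2}$~\cite{KU}, whose strength we measure by $\kappa=N\chi\tau$.

The tunnelling $J$ then acts for a time $t$ and is switched off. At that moment the source measures $B_{2}$ and $D_{2}$, and a pulse $e^{-i\pi X_{j}/4}$ is applied to each end site. The end sites are separated and stored for a time $T$, with the collisions still acting. Alice and Bob receive the counts from the source, and only afterwards choose their settings. They apply phase shifts $e^{i\alpha Z_{1}/2}$ and $e^{i\beta Z_{3}/2}$ and count their dark modes, with Alice reporting $\Pi_{1}\Pi_{2}$ and Bob reporting $\Pi_{3}$. The counts at the source are part of the preparation, so that $S\leq 2$ holds in any local theory even when the available phases depend on them.

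The correlation between the two results has a simple exact form. Since $\Pi_{1}$ anticommutes with $Z_{1}$, Alice's parity measurement after her phase shift is a measurement of $\Pi_{1}e^{i\alpha Z_{1}}$. This commutes with the collisional energy, and the earlier pulse turns it into $\Pi_{1}e^{i\alpha Y_{1}}$. The same holds for Bob. Both inputs have $\Pi_{1}\Pi_{2}\Pi_{3}=1$, and $H$ conserves this exchange of the two chains. The correlation is therefore
\begin{equation}
E(\alpha,\beta)=\av{\Pi_{1}\Pi_{2}\Pi_{3}\,e^{i(\alpha Y_{1}+\beta Y_{3})}}=\av{\cos(\alpha Y_{1}+\beta Y_{3})},
\label{eq:E}
\end{equation}
evaluated at the end of the tunnelling and independent of $T$. Here $\alpha$ and $\beta$ may be any functions of $B_{2}$ and $D_{2}$. These two operators commute with each other and with $Y_{1}$ and $Y_{3}$, so that all four may be treated as ordinary random variables.

To choose the phases we use the solution of the Gross-Pitaevskii equations
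\begin{equation}
i\dot{u}_{1,3}=-Ju_{2}+2\chi Mp_{1,3}u_{1,3},\qquad
i\dot{u}_{2}=-J(u_{1}+u_{3})+2\chi Mp_{2}u_{2},
\label{eq:GP}
\end{equation}
with $p_{j}=|u_{j}|^{2}$, $u(0)=(0,1,0)$ and $M=N-1$. The $p_{j}$ depend only on $Jt$ and $g=\chi(N-1)/J$, and $p_{1}=p_{3}$. We take any $t$ for which $p_{1}$ and $p_{2}$ are both non-zero, which by analyticity excludes only isolated times. With
\begin{equation}
r=\frac{p_{1}}{p_{2}},\qquad R=\sqrt{4B_{2}D_{2}+2B_{2}+2D_{2}},\qquad \gamma=\frac{\pi}{4rR},
\end{equation}
and $\gamma=0$ if $R=0$, the CHSH combination we use is
\begin{equation}
S=E(0,-\gamma)+E(0,\gamma)+E(2\gamma,-\gamma)-E(2\gamma,\gamma).
\label{eq:S}
\end{equation}

Our main results hold for all $N\geq 2$. With ideal counters, the Fock input gives
\begin{equation}
S\geq 2\sqrt{2}-\frac{C}{\sqrt{N}}.
\label{eq:mainF}
\end{equation}
With counters which register each atom independently with probability $\eta$, and for $1\leq\kappa\leq\sqrt{N}$, the condensate input gives
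\begin{equation}
S\geq 2\sqrt{2}-C\left[\frac{1}{\kappa}+\frac{V(n)}{N^{2}}\right]-C'(1-\eta)\kappa^{2}.
\label{eq:mainC}
\end{equation}
Here and below, $C$ is a constant which depends only on $g$ and $Jt$ and may change from line to line, while $C'$ also depends on $N\chi T$. The physical picture is that the counts reveal the size of the relative phase between the chains but not its sign. The two signs form a qubit at each end, and the exchange symmetry fixes the coherence between them. This fails only when the phase lies within about $N^{-1/2}$ of $0$ or $\pi$, which is unlikely for Fock states and is made unlikely for a condensate by collisional phase diffusion.

We prove these bounds in five steps, beginning with $\eta=1$. We may take $N$ to be large, since small $N$ can be absorbed in $C$. All operations conserve $n$, so until the last step we fix an $n$ with $|n-2N|\leq\epsilon N$, and let $u$, $p_{j}$ and $r$ refer to Eq.~\ref{eq:GP} with $M=n/2-1$. The constant $0<\epsilon<1$ is chosen so that $p_{1}$ and $p_{2}$ are at least half their values at $n=2N$.

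The first step reduces the problem to second moments. With $U=Y_{1}/(rR)$ and $U'=Y_{3}/(rR)$, Eqs.~\ref{eq:E} and \ref{eq:S} give $S=\av{f}$, where
\begin{eqnarray}
f&=&2\cos\frac{\pi U'}{4}+2\sin\frac{\pi U}{2}\sin\frac{\pi U'}{4}\nonumber\\
&=&2\sqrt{2}\cos\frac{\pi(U'-1)}{4}-2\left[1-\cos\frac{\pi(U-1)}{2}\right]\sin\frac{\pi U'}{4}.
\end{eqnarray}
As $f$ is unchanged when $U$ and $U'$ both change sign, we may take $U\geq 0$ and use $1-\cos x\leq x^{2}/2$ to find
\begin{equation}
(rR)^{2}\,(2\sqrt{2}-f)\leq\frac{\pi^{2}}{4}\varepsilon_{1}^{2}+\frac{\sqrt{2}\pi^{2}}{16}\left(|\varepsilon_{1}|+|\varepsilon_{2}|\right)^{2},
\label{eq:f}
\end{equation}
where $\varepsilon_{1}=|Y_{1}|-rR$ and $\varepsilon_{2}=Y_{1}-Y_{3}$. Since also $f\geq-2\sqrt{2}$,
\begin{equation}
2\sqrt{2}-S\leq 6\av{\Delta},\qquad
\Delta=\min\left\{1,\frac{\varepsilon_{1}^{2}+\varepsilon_{2}^{2}}{(rR)^{2}}\right\},
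\label{eq:Delta}
\end{equation}
with $\Delta=1$ when $R=0$. From $Y_{2}=i(c_{2}^{\dag}d_{2}-d_{2}^{\dag}c_{2})$ and $Z_{2}=c_{2}^{\dag}d_{2}+d_{2}^{\dag}c_{2}$ we have $R^{2}=Y_{2}^{2}+Z_{2}^{2}$. The square root is operator monotone, so that $R\geq|Y_{2}|$. Because $Y_{1}$ acts on another site, it follows that $|Y_{1}|R\geq|Y_{1}||Y_{2}|\geq Y_{1}Y_{2}$. Expanding the square now gives the operator inequality
\begin{equation}
\varepsilon_{1}^{2}\leq(Y_{1}-rY_{2})^{2}+r^{2}Z_{2}^{2}.
\label{eq:mono}
\end{equation}

The second step bounds these moments in the presence of collisions. Consider one chain, starting with $m$ atoms in its middle well. We write $a_{j}=u_{j}a_{0}+e_{j}$, where $a_{0}=\sum_{j}u_{j}^{\ast}a_{j}$. The number of atoms outside the mode $u$ is $\hat{q}=\sum_{j}e_{j}^{\dag}e_{j}$, with mean $q$. If $H_{\rm mf}$ is the one-body Hamiltonian which generates Eq.~\ref{eq:GP}, then $\dot{q}=i\av{[H_{a}-H_{\rm mf},\hat{q}]}$. With $\mu=m-1-M$, the parts of $H_{a}-H_{\rm mf}$ which raise $\hat{q}$ by one and by two are
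\begin{eqnarray}
H_{1}&=&2\chi\sum_{j}\left[p_{j}u_{j}e_{j}^{\dag}a_{0}(\mu-\hat{q})+u_{j}e_{j}^{\dag 2}e_{j}a_{0}\right],\nonumber\\
H_{2}&=&\chi\sum_{j}u_{j}^{2}e_{j}^{\dag 2}a_{0}^{2}.
\end{eqnarray}
We apply the Cauchy-Schwarz inequality, letting $e_{j}^{\dag 2}$ act to the left in the last term of $H_{1}$, and a single $e_{j}^{\dag}$ in the other terms. Using $\av{\hat{q}^{2}}\leq mq$, this gives
\begin{eqnarray}
|\av{H_{1}}|&\leq&2\chi\sqrt{mq}\left(|\mu|+\sqrt{mq}\right)+2\chi\sqrt{\av{\hat{q}^{2}}(mq-\av{\hat{q}^{2}})}\nonumber\\
&\leq&\chi\left(2|\mu|\sqrt{mq}+3mq\right),\nonumber\\
|\av{H_{2}}|&\leq&\chi m\sqrt{q(q+1)}.
\end{eqnarray}
As $|\dot{q}|\leq 2|\av{H_{1}}|+4|\av{H_{2}}|$, we have $d\sqrt{q}/dt\leq\chi(2|\mu|\sqrt{m}+2m+5m\sqrt{q})$ wherever $q>0$. Starting from $q(0)=0$,
\begin{equation}
\sqrt{q}\leq\frac{2}{5}\left(e^{5\chi mt}-1\right)\left(1+\frac{|\mu|}{\sqrt{m}}\right).
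\label{eq:q}
\end{equation}

Small depletion implies small fluctuations. Take $m$ atoms in one or both chains, let $P$ project a single atom onto the spatial mode $u$, and let $Q=1-P$, so that $\hat{q}$ is the sum of $Q$ over the atoms. Let $K$ be a Hermitian one-atom operator with $PKP=0$, and $\hat{K}$ its sum over the atoms. Then $K=L+L^{\dag}$, where $L=(P+Q/2)KQ$ and $\|L\|\leq\|K\|$. The triangle inequality gives $\av{\hat{L}^{\dag}\hat{L}}\leq\|K\|^{2}mq$, while $[\hat{L},\hat{L}^{\dag}]\leq m\|K\|^{2}$. Hence
\begin{equation}
\av{\hat{K}^{2}}\leq m\|K\|^{2}\left(\sqrt{q}+\sqrt{q+1}\right)^{2}\leq m\|K\|^{2}\av{4\hat{q}+2}.
\label{eq:K}
\end{equation}

Now let $\phi$ be any vector, not necessarily normalised, with $n$ atoms on the middle site. We write $\av{\cdot}_{\phi}$ for expectations in $e^{-iHt}\phi$, call the expectation of a projector its weight, and define
\begin{equation}
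\|\phi\|_{\ast}^{2}=\|\phi\|^{2}+\|Z\phi\|^{2}/n.
\end{equation}
The operator $Z$ is conserved and commutes with $\hat{q}$. At fixed $Z$ the two chains have $m=(n\pm Z)/2$ and $\mu=\pm Z/2$. Since $e^{5\chi mt}-1\leq Cm/n$, Eq.~\ref{eq:q} gives $\av{\hat{q}}_{\phi}\leq C\|\phi\|_{\ast}^{2}$. Each of $Y_{1}-rY_{2}$, $Y_{1}-Y_{3}$ and $Z_{2}-p_{2}Z$ is of the form $\hat{K}$, so that Eqs.~\ref{eq:mono} and \ref{eq:K} give
\begin{equation}
\av{\varepsilon_{1}^{2}+\varepsilon_{2}^{2}}_{\phi}\leq Cn\|\phi\|_{\ast}^{2}.
\label{eq:eps}
\end{equation}

The third step shows that $R$ is large if the bright and dark modes both start out well populated. Let $\Lambda=1+\min(B,D)$ and suppose that $\phi$ is supported on $\Lambda\geq k$, with $k\geq 1$. The only terms of $H$ which change $D$ are $(\chi/2)\sum_{j}d_{j}^{\dag 2}c_{j}^{2}$ and its adjoint, and the block from $D=l$ to $D=l+2$ has norm at most $3\chi n(l+2)/2$. For $F(l)=(l+1)^{-2}$ or $F(l)=l+1$, the quantity $(l+2)|F(l+2)-F(l)|$ is at most a constant times $\sqrt{F(l)F(l+2)}$. The Cauchy-Schwarz inequality then gives
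\begin{equation}
\left|\frac{d}{dt}\av{F(D)}\right|\leq C\chi n\av{F(D)}.
\label{eq:gron}
\end{equation}
Thus $\av{(D+1)^{-2}}_{\phi}\leq Ck^{-2}\|\phi\|^{2}$, and the event $D<k^{2/3}$ has weight at most $Ck^{-2/3}\|\phi\|^{2}$.

On the component with $D=l$, we apply Eq.~\ref{eq:K} to the $l$ dark atoms, with $\hat{K}=D_{2}-p_{2}D$. We then use Chebyshev's inequality and sum over $l\geq k^{2/3}$, noting that $\hat{q}$ commutes with $D$. The event that $D\geq k^{2/3}$ but $D_{2}<p_{2}D/2$ thus has weight at most $4p_{2}^{-2}k^{-2/3}\av{4\hat{q}+2}_{\phi}$. Both estimates hold equally for the bright atoms. The four events concern commuting operators, and outside them
\begin{equation}
R^{2}\geq p_{2}^{2}BD\geq p_{2}^{2}nk^{2/3}/2\equiv R_{0}^{2}.
\end{equation}
Now $\Delta$ is bounded by the projector onto $R<R_{0}$ plus $(\varepsilon_{1}^{2}+\varepsilon_{2}^{2})/(rR_{0})^{2}$. With Eq.~\ref{eq:eps}, we obtain
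\begin{equation}
\av{\Delta}_{\phi}\leq Ck^{-2/3}\|\phi\|_{\ast}^{2}.
\label{eq:piece}
\end{equation}

The fourth step shows that small values of $\Lambda$ are rare in the state $\psi$ at the start of the tunnelling. With $I_{k}$ the projector onto $\Lambda\leq k$, we claim that for all $k\geq 1$
\begin{equation}
\Omega(k)\equiv\|I_{k}\psi\|^{2}+\|I_{k}Z\psi\|^{2}/n\leq C\sqrt{k}/\kappa,
\label{eq:Omega}
\end{equation}
where $\kappa$ is to be read as $\sqrt{N}$ for the Fock input. For that input $Z\psi=0$, and $D$ takes only the even values $2l$, with probabilities $4^{-N}\binom{2l}{l}\binom{2N-2l}{N-l}$~\cite{Campos}. These are at most $[(l+1)(N-l+1)]^{-1/2}$, and summing proves the claim.

For the condensate input $\|\psi\|_{\ast}^{2}=2$, so that we need only consider $k\leq n$. With $s=1/(4k)$ and $z=1-2s$, we have $z^{k}\geq 1/2$ and hence $I_{k}\leq 2(z^{D}+z^{B})$. We regard each atom as a spin, with $\sigma_{z}=\pm 1$ for the two chains. Every spin configuration then has amplitude $2^{-n/2}e^{-i\theta Z^{2}/2}$ in $\psi$, where $\theta=\kappa/N$. The operator $z^{D}=(1-s+s\sigma_{x})^{\otimes n}$ is the average over flipping each spin independently with probability $s$. Let $W$ be the sum of the spins which are flipped and $A$ the sum of the other $\nu$ spins. Since $Z$ changes from $A+W$ to $A-W$,
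\begin{equation}
\av{\psi|z^{D}+Zz^{D}Z/n|\psi}=\overline{\left[1+(A^{2}-W^{2})/n\right]e^{2i\theta AW}},
\label{eq:flip}
\end{equation}
where the bar averages over the flips and over independent unbiased spins. For $z^{B}$ there is an extra sign $(-1)^{n-\nu}$, which does not affect the following estimates. With $x=2\theta W$, the average over $A$ is
\begin{equation}
\left(1+\frac{\nu-W^{2}}{n}\right)\cos^{\nu}x-\frac{\nu(\nu-1)}{n}\sin^{2}x\,\cos^{\nu-2}x.
\end{equation}
For $\nu\geq n/2$ its modulus is at most $C(1+W^{2}/n)\exp(-n\sin^{2}x/16)$.

By Chebyshev's inequality, the number of flips lies between $ns/2$ and $3ns/2$ except with probability at most $16k/n$. The exceptional cases contribute at most $32k/n\leq 32\sqrt{k}/\kappa$ to Eq.~\ref{eq:flip}. For the others we use the standard binomial estimate that a sum of $l$ random signs equals $W$ with probability at most $Cl^{-1/2}e^{-W^{2}/(4l)}$. Their contribution is then at most
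\begin{equation}
C\sqrt{\frac{k}{n}}\sum_{W=-\infty}^{\infty}\exp\left[-\frac{W^{2}}{4n}-\frac{n}{16}\sin^{2}(2\theta W)\right].
\end{equation}
We group the terms according to the multiple $j\pi$ nearest to $2\theta W$. In group $j$ we have $|W|\geq\pi|j|\sqrt{N}/4$, because $\kappa\leq\sqrt{N}$, so that the first term in the exponent gives Gaussian decay in $j$. We also have $|\sin(2\theta W)|\geq(2/\pi)|2\theta W-j\pi|$, so that the remaining factor sums over the group to at most $1+C/(\theta\sqrt{n})\leq C\sqrt{n}/\kappa$. This proves Eq.~\ref{eq:Omega}.

The fifth step combines these estimates. For $l=0,1,\ldots$, let $\omega_{l}$ be the function on $[1,\infty)$ which is one at $2^{l}$, zero at the other powers of two, and linear in between. Then $\psi=\sum_{l}\phi_{l}$, with $\phi_{l}=\omega_{l}(\Lambda)\psi$. The operator $Z$ changes $D$ by one and $\Lambda$ by at most one, with matrix elements no larger than $\sqrt{n\Lambda}$. The matrix elements of $[Z,\omega_{l}(\Lambda)]$ are therefore at most $2^{1-l}\sqrt{2^{l+1}n}$, and its norm is at most $C\sqrt{n}$. This commutator vanishes on $\Lambda>2^{l+1}$, so that
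\begin{equation}
\|\phi_{l}\|_{\ast}^{2}\leq C\,\Omega(2^{l+1})\leq C2^{l/2}/\kappa.
\end{equation}
As $\phi_{l}$ is supported on $\Lambda\geq\max(1,2^{l-1})$ and $\Delta$ is a positive operator, the triangle inequality and Eq.~\ref{eq:piece} give
\begin{equation}
\av{\Delta}_{\psi}^{1/2}\leq\sum_{l}\av{\Delta}_{\phi_{l}}^{1/2}\leq\frac{C}{\sqrt{\kappa}}\sum_{l}2^{-l/3}\,2^{l/4}\leq\frac{C}{\sqrt{\kappa}}.
\end{equation}
With Eq.~\ref{eq:Delta}, this proves Eq.~\ref{eq:mainF}.

For the condensate input, the parties do not know $n$ and use the value of $r$ for $n=2N$. Multiplying $\gamma$ by a factor $\lambda\geq 0$ multiplies $U$ and $U'$ by the same factor. Since $\Delta=\min\{1,(|U|-1)^{2}+(U-U')^{2}\}$, it is replaced by at most
\begin{equation}
8\Delta+2\min\{1,(\lambda-1)^{2}\}.
\label{eq:scale}
\end{equation}
The solution of Eq.~\ref{eq:GP} depends smoothly on $\chi M/J$, so that $|\lambda-1|\leq C|n-2N|/N$ when $|n-2N|\leq\epsilon N$. The other values of $n$ have total probability at most $V(n)/(\epsilon N)^{2}$. Averaging over $n$ proves Eq.~\ref{eq:mainC} for $\eta=1$.

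We now turn to inefficient counters, again at fixed $n$ in this range. We may assume that $\eta\geq 1/2$, as Eq.~\ref{eq:mainC} is otherwise trivial for large enough $C'$. Suppose first that only the bright counter at the source is imperfect. If it misses a fraction $x$ of its atoms, the registered value $R'$ satisfies $(1-x)R^{2}\leq R'^{2}\leq R^{2}$. This rescales $\gamma$ by a factor with $\min\{1,(\lambda-1)^{2}\}\leq 2x$. The mean of $x$ is at most $1-\eta$, so that Eq.~\ref{eq:scale} adds a term of at most $C(1-\eta)$.

The real experiment agrees with this one unless an atom is missed at one of the three dark counters. The probability of this is at most $1-\eta$ times the mean number of atoms reaching them. After the hold,
\begin{equation}
\av{D}=\frac{n}{2}\left(1-\cos^{n-1}2\theta\right)\leq n^{2}\theta^{2}\leq 9\kappa^{2}.
\end{equation}
The measurement at the source and the pulses $e^{-i\pi X_{j}/4}$ commute with $D$, while Eq.~\ref{eq:gron} holds during both tunnelling and storage. Hence $\av{D}\leq C'\kappa^{2}$ just before the phase shifts. A phase shift $\alpha$ mixes $c_{j}$ into $d_{j}$ with amplitude of modulus $|\sin(\alpha/2)|$, and leaves at most $2\av{D_{j}}+2n\av{\sin^{2}(\alpha/2)}$ dark atoms on average. Equation~\ref{eq:K} gives $\av{(n_{2}-p_{2}n)^{2}}\leq Cn$. By Chebyshev's inequality, except with probability $C/n$, we have $n_{2}\geq p_{2}n/2$ and at least a quarter of these atoms are registered. In that case $R'^{2}\geq p_{2}n/4$ and $\alpha^{2}\leq C/n$. Thus $n\av{\sin^{2}(\alpha/2)}\leq C$, and similarly for $\beta$. Each of the four correlations changes by at most $C'(1-\eta)\kappa^{2}$, which completes the proof of Eq.~\ref{eq:mainC}.

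For coherent states, the choice $\kappa=(1-\eta)^{-1/3}$ gives
\begin{equation}
S\geq 2\sqrt{2}-C'(1-\eta)^{1/3}\qquad\mbox{for all }N\geq(1-\eta)^{-2/3}.
\end{equation}
Any value below $2\sqrt{2}$ is thus reached for arbitrarily large samples with fixed $\eta<1$ and fixed $\kappa$, whereas the GHZ state of Ref.~\cite{Oudot} corresponds to $\kappa=\pi N/4$. The collisions are essential here. For $\chi=0$ no dark atoms are produced, the state at fixed $n_{1}$, $n_{2}$ and $n_{3}$ is a product over the sites, and no number conserving local measurements can give $S>2$.

We have not optimised the constants above, but the same inequalities give an explicit result for the Fock input with the parameters of Ref.~\cite{CO}, $N=200$ and $\chi=10^{-3}J$. For this example only, we let the source accept a run with probability $R^{2}/[4N(N+1)]$. It does so before the settings are chosen, as in any event-ready test~\cite{Zukowski}. Let $N_{j}=a_{j}^{\dag}a_{j}$, with mean $\bar{N}_{j}$. We stop the tunnelling when $\bar{N}_{2}$ first reaches $100$, so that $\bar{N}_{1}=\bar{N}_{3}=50$, and set $r=1/2$. This is allowed because Eqs.~\ref{eq:f} and \ref{eq:mono} hold for any $r>0$.

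To bound the stopping time, let $\cos^{2}\vartheta$ be the fraction of atoms in the mode which they would occupy if $\chi$ were zero. Each pair of atoms in a chain interacts through $2\chi$ times a projector, whose standard deviation is at most $1/2$. Robertson's uncertainty relation then gives $|d\cos^{2}\vartheta/dt|\leq 2\chi N\sin\vartheta\cos\vartheta$, so that $\vartheta\leq\chi Nt$. By the triangle inequality for the Bures angle, $\arccos\sqrt{\bar{N}_{2}/N}\geq(\sqrt{2}J-\chi N)t$ while $\sqrt{2}Jt\leq\pi/2$. The right hand side exceeds $\pi/4$ at $Jt=0.65$, so that we stop before this time. Equation~\ref{eq:q}, with $\mu=0$, then gives $q\leq 0.135$ for each chain.

The chains are independent and each has a fixed number of atoms, so that $\av{Y_{j}^{2}}=2\bar{N}_{j}(\bar{N}_{j}+1)$, $\av{Y_{j}Y_{k}}=2|\av{a_{j}^{\dag}a_{k}}|^{2}$ for $j\neq k$, and $\av{Z_{2}^{2}}=2V(N_{2})$. Any two wells support a mode orthogonal to $u$, whose population is at most $q$. The determinant $\bar{N}_{j}\bar{N}_{k}-|\av{a_{j}^{\dag}a_{k}}|^{2}$ is therefore at most $(\bar{N}_{j}+\bar{N}_{k})q$, and
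\begin{equation}
\av{(Y_{1}-Y_{2}/2)^{2}}\leq 150+300q\leq 190.5,\qquad
\av{\varepsilon_{2}^{2}}\leq 200+400q\leq 254.
\end{equation}
Equation~\ref{eq:K} gives $\av{(N_{2}-200p_{2})^{2}}\leq 411\max(p_{2},1-p_{2})^{2}$. This shows first that $|p_{2}-1/2|\leq 0.1014$, and then that $V(N_{2})\leq 149$. By Eq.~\ref{eq:mono}, $\av{\varepsilon_{1}^{2}}\leq 265$. Finally $\av{R^{2}}\geq\av{Y_{2}^{2}}=20200$, so that more than one run in eight is accepted. On these runs $S=\av{R^{2}f}/\av{R^{2}}$, and Eq.~\ref{eq:f} gives
\begin{equation}
S\geq 2\sqrt{2}-\frac{1}{5050}\left[\frac{265\pi^{2}}{4}+\frac{\sqrt{2}\pi^{2}}{16}\left(\sqrt{265}+\sqrt{254}\right)^{2}\right]>2.51.
\end{equation}

With the Fock input and ideal counters, some violation remains for every $N\geq 1$, every $\chi$, and all but isolated values of $t$, with no runs rejected. To see this we omit the pulses $e^{-i\pi X_{j}/4}$, which replaces $Y_{j}$ by $Z_{j}$ in Eq.~\ref{eq:E}. The fixed phases $0,\alpha$ for Alice and $\mp\beta$ for Bob then give
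\begin{equation}
S=2+2\beta\av{Z_{3}\sin(\alpha Z_{1})}+O(\beta^{2}).
\end{equation}
Here $\av{Z_{3}\sin(\alpha Z_{1})}=2\alpha V(N_{1},N_{3})+O(\alpha^{3})$, where $V(N_{1},N_{3})$ is the covariance in one chain. Whenever this is non-zero, we obtain $S>2$ by choosing first $\alpha$ and then $\beta$ to be small and of suitable sign. The covariance is analytic in $t$ and equals $-N(Jt)^{4}+O(t^{5})$ for any $\chi$, so that its zeros are isolated.

The end wells of a single chain are likewise entangled at all but isolated times. The amplitudes for all $N$ atoms to be in well $1$ or in well $3$ are equal, analytic, and given by $(iJt)^{N}+O(t^{N+1})$. Where they are non-zero, the partial transpose of the state of the end wells has a non-zero element between $|0,0\rangle$ and $|N,N\rangle$. Its diagonal element at $|N,N\rangle$ vanishes, so that it is not positive and the state is entangled~\cite{Peres}. The disappearance of the Hillery-Zubairy signal at later times in Ref.~\cite{CO} is therefore a limitation of that criterion.

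In conclusion, we have proved that a pair of interacting three-well beamsplitters can bring two separated atomic samples arbitrarily close to the Tsirelson bound, using only tunnelling, phase shifts and atom counting, and keeping every run. The Fock states of the original proposal may be replaced by an ordinary condensate. Collisions then create the nonlocality, and only the weakly populated dark modes need to be counted without error. With ideal counters, collisions during storage have no effect on the violation. Our analysis assumes identical chains, a single mode in each well, fast pulses and no loss before detection. The effects of relaxing these assumptions, and whether our rates of convergence are the best possible, remain open.

\end{document}
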